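\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\KK{\mathbb K}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\bL{\mathbf L}
\newcommand\bM{\mathbf M}
\newcommand\ee{\mathbf e}
\newcommand\up{{\uparrow}}
\newcommand\minus{\smallsetminus}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\udim{udim}

\begin{document}

\title[Lengths of indicator resolutions]
{Lengths of indicator resolutions of multiparameter persistence modules}
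\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller's syzygy theorem resolves every finitely encoded module over a
poset by finitely many upset modules, or by finitely many downset
modules, in at most $n$ steps, where $n$ is the order dimension of the
encoding poset.  That bound is improved here to $n-1$ for all
$n \geq 2$, and $n-1$ is shown to be optimal over every field.  As a
consequence, every semialgebraic $\RR^2$-module is the cokernel of an
injection between finite direct sums of upset modules.  Piecewise
linear modules over any real polyhedral group are shown to have finite
resolutions of length at most the rank of the group.

In general, rank does not control length.  Discrete polyhedral groups
of rank~$1$ have arbitrarily large indicator-dimension, which
disproves a conjecture of Miller.  Over $\ZZ^n$ and $\RR^n$ with their
usual partial orders, for each $n \geq 4$, there is no uniform bound
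on the lengths of the shortest finite resolutions of finitely encoded
modules.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

Persistence modules with several real parameters often fail to be
finitely generated, because homology classes can be born along entire
curves.  Miller \cite{Mil17} proposed to work instead with
\emph{finitely encoded} modules, which are pulled back from finite
posets, and to resolve them by indicator modules of upsets instead of
by free modules.  His syzygy theorem (\cite[Theorem~5.16]{Mil17},
revised as \cite[Theorem~6.12]{Mil20a}) shows that the two proposals
match: a module is finitely encoded exactly when it has a finite upset
resolution, or dually a finite downset resolution.

Hilbert's syzygy theorem also says how long a resolution must be, and
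its bound is sharp.  The purpose here is to supply that half of the
theorem over posets, and to examine when the bound can be expressed in
terms of the number of parameters.

\subsection{A sharp syzygy theorem}

Miller's proof embeds the encoding poset in~$\ZZ^n$ and pulls back a
flat resolution.  The resulting length is at most the order
dimension~$n$ of the encoding poset \cite[Remark~14.4]{Mil17}.  That
proof uses only upsets with one corner, and other upsets can do
better.

\begin{example}\label{e:residue}
The residue field of $R = \kk[x,y]$ has projective dimension~$2$.  But
the maximal ideal $\langle x,y\rangle$ is an upset module, so
$0 \to \langle x,y\rangle \to R \to \kk \to 0$ is an upset resolution
of length~$1$.
\end{example}

Syzygy modules of rank greater than~$1$ are usually not direct sums of
upset modules, so this example looks special.  Nevertheless, one step
can always be saved, and in general only one.  The main result,
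Theorem~\ref{t:syzygy}, says that for $n \geq 2$,
\begin{itemize}
\item every module with a finite encoding of order dimension at
most~$n$ has finite upset and downset resolutions of length at most
$n-1$, subordinate to that encoding; and
\item over every field, some such module has no shorter upset
resolution, even if infinite direct sums are allowed.
\end{itemize}
In particular, $n-1$ is the exact bound for finitely presented modules
over $\ZZ^n$ or~$\RR^n$.  For $n \geq 3$ it is also the largest
upset-dimension of any finitely encoded $\ZZ^n$-module
(Corollary~\ref{c:standard}).

\subsection{Bounds from geometry}

A finite quotient of~$\RR^n$ can have order dimension far greater
than~$n$, so bounds in terms of the number of parameters need further
arguments.  Two are given here.

First, every semialgebraic $\RR^2$-module has finite semialgebraic
upset and downset resolutions of length at most~$1$
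(Theorem~\ref{t:plane}).  This covers the fly wing modules that
motivated the theory \cite[Example~5.17]{Mil17}.  Miller asked for an
$\RR^2$-module of indicator-dimension~$2$ \cite[Remark~14.7]{Mil17};
thus no semialgebraic example exists.

Second, every piecewise linear module over a real polyhedral group of
rank~$n$ has a finite resolution of length at most~$n$ by convex
polyhedral upsets, however many facets the positive cone has
(Theorem~\ref{t:PL}).  For every such group this is within~$1$ of the
best possible bound.

\subsection{Failure of bounds by rank}

Miller conjectured that the indicator-dimension of every real or
discrete polyhedral group equals its rank
\cite[Conjecture~14.6]{Mil17}.  The conjecture is false: numerical
semigroups give groups of rank~$1$ with arbitrarily large
indicator-dimension (Theorem~\ref{t:semigroup}).

Those examples use positive cones that are not saturated.  A second
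failure occurs for the usual cones, and it concerns the finite
resolutions that serve as data structures.  The question of a uniform
bound on their lengths was raised in \cite[Section~20.3.2]{Mil17}.
Over $\ZZ^n$ and~$\RR^n$ with $n \geq 4$ there is none: for each~$d$,
some finitely encoded module has no finite upset resolution of length
less than~$d$ (Theorem~\ref{t:unbounded}).  Over~$\ZZ^n$ the same
module has an infinite upset resolution of length at most $n-1$.  The
cause is Ramsey-theoretic.  A finite resolution colors each parameter
by the set of upsets containing it, and a suitable encoding forces a
copy of a large Boolean lattice to appear among the colors.  The cases
that remain open are listed in Section~\ref{s:future}.

\subsection{Earlier work and borrowed ideas}

Most later work on lengths of resolutions by indicator modules is in
relative homological algebra, where a resolution must remain exact
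under $\mathrm{Hom}$ from each of the allowed summands.  For upset
modules, Botnan, Oppermann, Oudot, and Scoccola computed the relative
global dimension of the $m \times m$ grid to be $m-2$ when $m \geq 3$
\cite[Theorem~7.2]{BOOS24}.  The resolutions here are only required to
be exact, and over the same grid they have length at most~$1$.  See
\cite{Gri26} for more on the relative theory of upset modules, and
\cite{BDHS25,Aok26} for interval modules.  Geist and Miller showed
that the real-exponent polynomial ring in $n$ variables has global
dimension $n+1$ \cite{GM23}, but projective resolutions of finitely
encoded $\RR^n$-modules are rarely finite.  Miller's conjectures on
finite minimal or dense resolutions \cite[Section~13]{Mil20b} concern
existence, and they are not decided here.

Several techniques are borrowed.  Resolving the diagonal in one factor
of a product is a standard way to bound generation time; see
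\cite{BF12}.  The new step in Section~\ref{s:koszul} converts the
resulting terms to upset modules without lengthening the complex.  The
lower bound uses the ghost lemma, which goes back to Kelly
\cite{Kel65}, applied to a generic member of a family of modules in
the manner of Rouquier \cite{Rou06} and Oppermann \cite{Opp09}.  What
has to be supplied is a suitable family with $n-1$ moduli inside a
group of rank~$n$.  Proposition~\ref{p:regions} is a module-theoretic
form of the description of intervals in posets of regions by Edelman
and Walker \cite{EW85}.  Lemma~\ref{l:rectangle} extends a theorem of
Chen, Pach, Szegedy, and Tardos \cite{CPST09} (see also \cite{Dam26})
to labeled patterns, using their method of exposing random digits one
at a time.  Its iteration is modeled on the partite construction of
Ne\v set\v ril and R\"odl~\cite{NR79}.

\subsection*{Guide for the reader}

Sections~\ref{s:koszul} and~\ref{s:lower} prove the upper and lower
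bounds independently of each other.  Section~\ref{s:four} uses only
Section~\ref{s:encoding} and the statement of Theorem~\ref{t:lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Encodings and indicator resolutions}\label{s:encoding}

\subsection{Definitions}

The terminology follows \cite{Mil17}.  Fix an arbitrary field~$\kk$.
A \emph{module} over a poset~$Q$ is a functor from~$Q$ to
$\kk$-vector spaces.  Subposets always carry the induced order.  If
$S \subseteq Q$ is an upset, a downset, or the intersection of one of
each, then $\kk[S]$ is the module with $\kk$ on~$S$, zero elsewhere,
and identity maps within~$S$.  The principal upset at~$q$ is
written~$\up q$; the module $\kk[\up q]$ is projective.  Write $2^{[m]}$
for the lattice of subsets of $[m] = \{1,\dots,m\}$.

A \emph{real polyhedral group} of rank~$n$ is $\RR^n$ ordered by a
closed, pointed, full-dimensional polyhedral cone~$Q_+$.  A
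\emph{discrete polyhedral group} of rank~$n$ is $\ZZ^n$ ordered by a
finitely generated submonoid~$Q_+$ that generates the group and has no
nonzero units.  When no cone is named, $\RR^n$ and~$\ZZ^n$ are ordered
coordinatewise.

\begin{defn}\label{d:encoding}
A \emph{finite encoding} of a $Q$-module~$M$ consists of a morphism
$\pi: Q \to P$ to a finite poset and a finite-dimensional
$P$-module~$H$ with $M \cong \pi^*H$.
\begin{enumerate}
\item Its \emph{order dimension} is the least~$n$ such that $P$ is
isomorphic to a subposet of a product of $n$ chains.
\item Over a real polyhedral group, it is \emph{semialgebraic} if the
fibers of~$\pi$ are semialgebraic.  It is \emph{piecewise linear}
(\emph{PL}) if each fiber is a finite union of sets defined by
finitely many strict or weak affine inequalities.
\end{enumerate}
A module is semialgebraic or PL if it has an encoding of that kind.
\end{defn}

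\begin{defn}\label{d:resolution}
An \emph{upset resolution} of~$M$ is an exact sequence
$\cdots \to F_1 \to F_0 \to M \to 0$ in which each $F_i$ is a direct
sum of upset modules~$\kk[U]$.  Its \emph{length} is the supremum of
the~$i$ with $F_i \neq 0$.  It is \emph{finite} if it has finitely
many summands in total, and \emph{subordinate} to an encoding~$\pi$ if
each of its upsets is a union of fibers of~$\pi$.  \emph{Downset
resolutions} $0 \to M \to E^0 \to E^1 \to \cdots$ are defined in the
same way from direct sums of downset modules.
\begin{enumerate}
\item The \emph{upset-dimension} $\udim M$ is the least length of an
upset resolution of~$M$, finite or not.  The \emph{downset-dimension}
is defined likewise.
\item The \emph{indicator-dimension} of~$M$ is the larger of these
two numbers.  That of~$Q$ is the supremum over its finitely encoded
modules.
\end{enumerate}
\end{defn}

\begin{remark}\label{r:connected}
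In \cite{Mil20a} each component $\kk[U] \to \kk[U']$ of a differential
is also required to act by a single scalar.  Every resolution
constructed here has that property, being pulled back from a poset
where Lemma~\ref{l:constant} applies or where the upsets are
principal.  The lower bounds do not assume it.  Hence all of the
results hold under either convention.
\end{remark}

\subsection{Pullback, extension, and duality}

Pullback along a poset morphism is exact and takes upset modules to
upset modules, possibly zero.  It therefore takes upset resolutions to
upset resolutions.  In particular, $\udim M \geq \udim M|_C$ for every
subposet $C \subseteq Q$.  In the other direction there is the left
Kan extension; compare \cite[Proposition~5.13]{Mil17}.

\begin{lemma}\label{l:extend}
Fix a finite subposet $C \subseteq Q$.  Every finite-dimensional
$C$-module~$H$ is the restriction of a finitely presented, finitely
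encoded $Q$-module~$M$.  If $Q$ is a real polyhedral group then $M$
can be chosen~PL.
\end{lemma}
\begin{proof}
Let $M_q$ be the colimit of~$H$ over
$\pi(q) = \{c \in C \mid c \preceq q\}$.  This equals~$H_q$ when
$q \in C$.  The morphism~$\pi$ to the lattice of subsets of~$C$
encodes~$M$, and its fibers are Boolean combinations of principal
upsets.  The construction is right-exact and preserves principal upset
modules, so $M$ is finitely presented.
\end{proof}

\begin{lemma}\label{l:constant}
Suppose that any two elements of~$Q$ have an upper bound.  If $V$ is a
vector space and $U$ is an upset, then any homomorphism
$\kk[U] \to V \otimes \kk[Q]$ sends $1 \in \kk[U]_q$ to the same
vector of~$V$ for all $q \in U$.
\end{lemma}
\begin{proof}
The vectors at $q$ and~$q'$ both equal the vector at an upper bound.
\end{proof}

\begin{remark}\label{r:dual}
Taking the dual vector space in each degree is an exact functor
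$M \mapsto M^\vee$ from $Q$-modules to $Q^{\mathrm{op}}$-modules.  For
finitely encoded~$M$ it interchanges finite upset resolutions of~$M$
with finite downset resolutions of~$M^\vee$.  Over a finite poset it
also takes arbitrary downset resolutions to upset resolutions, because
each term is a finite sum $\bigoplus_D V_D \otimes \kk[D]$ for some
vector spaces~$V_D$.  The hypotheses of the theorems below are
invariant under reversing the order.  Their assertions about downsets
therefore follow from those about upsets, and only the latter are
proved.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short resolutions over grids}\label{s:koszul}

In this section $L$ is either $\{0,\dots,m\}$ or~$\ZZ$, and
$n \geq 2$.  Write $L^n = L \times Y$ with $Y = L^{n-1}$.  The plan is
to apply the Koszul resolution only along~$Y$, where it has length
$n-1$, and then to account for all deaths along~$L$ at once, in low
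homological degree.

\subsection{Koszul resolution by rows}

The \emph{row} of an $L^n$-module~$N$ at $u \in Y$ is the
$L$-module~$N^u$ with $N^u_x = N_{(x,u)}$.  For an $L$-module~$R$ and
an upset $U \subseteq Y$, let $R \boxtimes \kk[U]$ be the $L^n$-module
that has $R_x \otimes \kk[U]_y$ in degree $(x,y)$.  Set
$$
  N^\infty = \Bigl(\varinjlim_{u \in Y} N^u\Bigr) \boxtimes \kk[Y].
$$
There is a natural map $N \to N^\infty$, and $N \mapsto N^\infty$ is
exact because $Y$ is directed.

For $I \subseteq [n-1]$, let $\ee_I$ be the sum of the standard basis
vectors $\ee_j$ with $j \in I$.  Write $T_j: N^u \to N^{u+\ee_j}$ for
the structure map.

\begin{defn}\label{d:koszul}
The \emph{row Koszul complex} $\cK(N)$ has terms
$$
  \cK_i(N) = \bigoplus_{(u,I)} N^u \boxtimes \kk[\up(u+\ee_I)],
$$
the sum being over $u \in Y$ and $I \subseteq [n-1]$ with $|I| = i$
and $u + \ee_I \in Y$.  An element~$v$ of the summand indexed by
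$(u,I)$ is written $v[u,I]$.  For $I = \{j_0 < \dots < j_{i-1}\}$ its
differential is
$$
  \sum_s (-1)^s \Bigl(v[u,\, I \minus j_s]
  - (T_{j_s}v)[u+\ee_{j_s},\, I \minus j_s]\Bigr).
$$
The structure maps of~$N$ define an augmentation $\cK_0(N) \to N$.
\end{defn}

\begin{lemma}\label{l:koszul}
The functor $\cK$ is exact, and $\cK(N)$ is a resolution of~$N$.
\end{lemma}
\begin{proof}
Exactness of the functor is visible from the terms.  In degree $(x,y)$
the complex is the sum of the spaces $N_{(x,u)}[u,I]$ with
$u + \ee_I \preceq y$.  Filter it by the nonnegative integer
$\sum_j (y_j - u_j)$.  The terms of the differential involving~$T_j$
lower this integer, and the others preserve it.  The associated graded
complex is thus the sum, over $u \preceq y$, of $N_{(x,u)}$ tensored
with the augmented chain complex of the simplex on
$\{j \mid u_j < y_j\}$.  That complex is exact unless $u = y$.  The
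filtration is exhaustive and bounded below, so the inclusion of
$N_{(x,y)}[y,\varnothing]$ is a quasi-isomorphism.  The augmentation
is a left inverse to this inclusion.
\end{proof}

\subsection{From rows to upsets}

\begin{defn}\label{d:aligned}
An inclusion of $L$-modules is \emph{aligned} if it is isomorphic to a
direct sum of inclusions $\kk[V] \subseteq \kk[W]$ for upsets
$V \subseteq W$ of~$L$.  The upsets~$V$ are allowed to be empty.
\end{defn}

\begin{prop}\label{p:short}
Fix an exact sequence $0 \to Z \to B \to M \to 0$ of $L^n$-modules in
which every row inclusion $Z^u \subseteq B^u$ is aligned.  Let
$P_\bullet$ be a resolution of the $L$-module $\varinjlim_u Z^u$ by
direct sums of principal upset modules, of length at most~$p$.  Then
$M$ has an upset resolution of length at most $\max(n-1,\,p+1)$.  It
is finite if $L$ is finite and $B$ and $P_\bullet$ have finite
dimension.
\end{prop}
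\begin{proof}
The summand of $\cK(B)^\infty$ indexed by $(u,I)$ is
$B^u \boxtimes \kk[Y]$.  Both $\cK(B)$ and $A = \cK(Z)^\infty$ are
subcomplexes of $\cK(B)^\infty$, and their summands indexed by $(u,I)$
are
$$
  B^u \boxtimes \kk[\up(u+\ee_I)]
  \qquad\text{and}\qquad
  Z^u \boxtimes \kk[Y].
$$
These two submodules intersect in $Z^u \boxtimes \kk[\up(u+\ee_I)]$,
so $\cK(B) \cap A = \cK(Z)$.  The subcomplex $E = \cK(B) + A$
therefore satisfies
$$
  E/A \cong \cK(B)/\cK(Z) \cong \cK(M).
$$
Each summand $\kk[V] \subseteq \kk[W]$ of $Z^u \subseteq B^u$
contributes to~$E$ the indicator module of the upset
$$
  \bigl(W \times \up(u+\ee_I)\bigr) \cup (V \times Y).
$$
Thus $E$ is a complex of direct sums of upset modules, in homological
degrees $0,\dots,n-1$.

By Lemma~\ref{l:koszul} and exactness of direct limits,
$A = A' \boxtimes \kk[Y]$ for a resolution $A'$ of $\varinjlim_u Z^u$.
As $P_\bullet$ is a projective resolution of the same $L$-module,
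there is a quasi-isomorphism $P_\bullet \to A'$.  Let $F$ be the
mapping cone of the composite
$$
  P_\bullet \boxtimes \kk[Y] \to A \hookrightarrow E.
$$
It is quasi-isomorphic to the cone of $A \hookrightarrow E$, hence to
$E/A \cong \cK(M)$, so it resolves~$M$.  Its terms
$F_i = E_i \oplus (P_{i-1} \boxtimes \kk[Y])$ are direct sums of upset
modules, and they vanish for $i > \max(n-1,\,p+1)$.
\end{proof}

\begin{cor}\label{c:grid}
For $n \geq 2$, every finite-dimensional module~$M$ over
$\{0,\dots,m\}^n$ has a finite upset resolution of length at most
$n-1$.
\end{cor}
\begin{proof}
Choose a surjection $B \to M$ from a finite direct sum of principal
upset modules, with kernel~$Z$.  All structure maps of $B$ and~$Z$ are
injective, so the rows $Z^u$ and~$B^u$ are two chains of subspaces
of~$B_{(m,u)}$.  By the Bruhat decomposition, two chains of subspaces
in a finite-dimensional vector space admit a basis such that every
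subspace in either chain is spanned by basis vectors.  Hence
$Z^u \subseteq B^u$ is aligned.  The limit $\varinjlim_u Z^u$ is the
row at the maximum element of~$Y$.  It is a single chain of subspaces,
so it is a direct sum of principal upset modules.  Apply
Proposition~\ref{p:short} with $p = 0$.
\end{proof}

\begin{cor}\label{c:lattice}
For $n \geq 3$, every finitely encoded $\ZZ^n$-module~$M$ has
$\udim M \leq n-1$.
\end{cor}
\begin{proof}
For a module~$R$ over the poset~$\ZZ$, consider the natural surjection
$$
  B(R) = \bigl((\varprojlim R) \otimes \kk[\ZZ]\bigr) \oplus
  \bigoplus_{i \in \ZZ} R_i \otimes \kk[\up i] \longrightarrow R,
$$
with kernel $Z(R)$.  Both $B(R)$ and $Z(R)$ are additive functors
of~$R$.  Applying them to the rows of~$M$ yields an exact sequence
$0 \to Z \to B \to M \to 0$ of $\ZZ^n$-modules.

In a row of~$M$, all but finitely many of the maps between consecutive
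degrees are isomorphisms.  The row is therefore a finite direct sum of
modules $\kk[J]$ for intervals $J \subseteq \ZZ$, and it suffices to
check alignment for $R = \kk[J]$.  Let $a = \inf J$, which may be
$-\infty$, and let $W$ be the upset generated by~$J$.  Then $B(R)$ has
one summand for each $i \in J \cup \{a\}$, with basis vector $b_i$
present in degrees $\geq i$.  Replace $b_i$ by $b_i - b_a$ for
$i \neq a$.  In the new basis, $Z(R) \subseteq B(R)$ is the sum of
$\kk[W \minus J] \subseteq \kk[W]$ and the identity inclusions of the
modules $\kk[\up i]$ for $i \in J \minus \{a\}$.

Finally, every module over the poset~$\ZZ$ is a graded module over a
polynomial ring in one variable, so it has a graded free resolution of
length at most~$1$.  Apply Proposition~\ref{p:short} with $p = 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds from families of modules}\label{s:lower}

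Upset modules are not projective, so a nonzero class in $\Ext^d$ does
not force upset-dimension~$d$; see Example~\ref{e:residue}.  It does
so when the class is a product of $d$ extensions that upset modules
cannot detect.

\subsection{Upset-exact extensions}

\begin{defn}\label{d:ghost}
An extension $0 \to M' \to E \to M \to 0$, or its class in
$\Ext^1(M,M')$, is \emph{upset-exact} if every homomorphism from an
upset module to~$M$ lifts to~$E$.
\end{defn}

These are the exact sequences of the limit exact structure in
\cite{BOOS24}.  The next result is a form of the ghost lemma.

\begin{lemma}\label{l:ghost}
If upset-exact classes $\xi_1,\dots,\xi_d \in \Ext^1(M,M)$ have
nonzero Yoneda product, then $\udim N \geq d$ for every module~$N$
that has $M$ as a direct summand.
\end{lemma}
\begin{proof}
It suffices to show that $\xi_1 \cdots \xi_d f = 0$ for every
$f: N \to M$ whenever $N$ has an upset resolution~$F$ of length less
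than~$d$.  Let $\eta$ be the class of $0 \to N' \to F_0 \to N \to 0$.
The composite $F_0 \to N \to M$ lifts to the middle term of~$\xi_d$.
The lift restricts to a map $f': N' \to M$ with $\xi_d f = f'\eta$.
If $d = 1$ then $N' = 0$.  If $d > 1$ then $N'$ has an upset
resolution of length less than $d-1$, so
$\xi_1 \cdots \xi_{d-1} f' = 0$ by induction.
\end{proof}

\begin{lemma}\label{l:generic}
Fix a finite poset~$C$, a commutative $\kk$-algebra~$A$ that is a
domain, and a functor~$\bM$ from~$C$ to finitely generated free
$A$-modules.  There is a nonzero $\Delta \in A$ with the following
property.  For every field $\KK \supseteq \kk$ and every $\kk$-algebra
map $A \to \KK[\eps] = \KK[t]/\langle t^2\rangle$ taking $\Delta$ to a
unit, the sequence
$$
  0 \to \bM \otimes_A \KK \xrightarrow{\ \eps\ }
  \bM \otimes_A \KK[\eps] \to \bM \otimes_A \KK \to 0
$$
of $C$-modules over~$\KK$ is upset-exact.
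\end{lemma}
\begin{proof}
For an upset~$U$, let
$$
  \Phi_U: \bigoplus_{c \in U} \bM_c \to
  \bigoplus_{c \prec c' \text{ in } U} \bM_{c'}
$$
record the difference between $v_{c'}$ and the image of~$v_c$.  For
$R = \KK$ or $\KK[\eps]$, homomorphisms $\KK[U] \to \bM \otimes_A R$
are the elements of $\ker(\Phi_U \otimes_A R)$.  Choose a nonzero minor
of~$\Phi_U$ of maximal size, or $1$ if $\Phi_U = 0$.  Let $\Delta$ be
the product of these minors over the finitely many upsets.  Over
$A[\Delta^{-1}]$, row and column operations reduce each~$\Phi_U$ to an
identity matrix bordered by zeros.  Hence its kernel over $\KK[\eps]$
surjects onto its kernel over~$\KK$.
\end{proof}

\subsection{A family with \texorpdfstring{$n-1$}{n-1} moduli}

A torus of dimension $r = n-2$ embeds as a hypersurface in an
antichain $\RR^{n-1} \subseteq Q$, and local systems on it provide $r$
moduli.  The last modulus is the cross-ratio of four lines in a plane,
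placed on four parallel copies of the torus.

Let $\Gamma$ be the poset of vertices and edges of the circle
$\RR/\ZZ$ subdivided at the multiples of~$1/N$, with each vertex below
its two edges.  Let $\theta(\gamma) \in [0,1)$ be the midpoint of
$\gamma \in \Gamma$.  For $\gamma \in \Gamma^r$, define
$\theta(\gamma)$ coordinatewise, and let $\dim\gamma$ be the number of
its coordinates that are edges.  Let $\Sigma = \{1,2,3,4,\infty\}$
consist of four incomparable elements below a maximum~$\infty$.

\begin{lemma}\label{l:torus}
Fix a real polyhedral group~$Q$ of rank $n = r+2 \geq 2$.  For some
$N \geq 3$ there is an injective poset morphism
$f: \Gamma^r \times \Sigma \to Q$ such that
$f(\gamma,s) \preceq f(\gamma',s')$ implies
\begin{enumerate}
\item $s \preceq s'$ in~$\Sigma$, and
\item $\theta(\gamma_j)$ and $\theta(\gamma'_j)$ are at distance less
than $1/3$ in $\RR/\ZZ$, for all~$j$.
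\end{enumerate}
\end{lemma}
\begin{proof}
Choose linear coordinates $(x,t) \in \RR^{r+1} \times \RR$ on~$Q$ in
which $t$ is positive on $Q_+ \minus \{0\}$ and the positive $t$-axis
is interior to~$Q_+$.  After rescaling~$x$, there is $\kappa > 0$ with
$$
  \{|x| \leq \kappa t\} \subseteq Q_+ \subseteq \{|x| \leq t\}.
$$
A collar of a smoothly embedded torus gives a continuous injection
$e: (\RR/\ZZ)^r \times [0,1] \to \RR^{r+1}$; when $r = 0$ it is an
interval in~$\RR$.  By compactness, positive numbers $h$, $\eta$,
$\delta$ and an integer $N \geq 3$ can be chosen, in that order, so
that
\begin{itemize}
\item[(a)] points whose images under~$e$ are within~$2h$ differ by
less than~$1/3$ in each circle coordinate;
\item[(b)] $4\eta \leq 1$, and
$|e(\theta,s\eta) - e(\theta,0)| \leq \kappa h$ for all~$\theta$ and
$s = 1,\dots,4$;
\item[(c)] $r\delta$ is less than~$h$ and less than the distance
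between any two of the four tori $e((\RR/\ZZ)^r \times \{s\eta\})$; and
\item[(d)] $|e(\theta,y) - e(\theta',y)| \leq \kappa\delta$ whenever
$\theta$ and~$\theta'$ differ by at most $1/(2N)$ in each circle
coordinate.
\end{itemize}
For $s = 1,\dots,4$ set
$$
  f(\gamma,s) = \bigl(e(\theta(\gamma),s\eta),\ \delta\dim\gamma\bigr)
  \quad\text{and}\quad
  f(\gamma,\infty) =
  \bigl(e(\theta(\gamma),0),\ h + \delta\dim\gamma\bigr).
$$
This map is injective because $e$ and~$\theta$ are.  It preserves
order in~$\Gamma^r$ by~(d) and in~$\Sigma$ by~(b).

Suppose that $f(\gamma',s') - f(\gamma,s) = (x,t)$ lies in~$Q_+$.
Then $|x| \leq t < 2h$, so (a) gives the second claim.  If
$s = \infty$, then $t \geq 0$ forces $s' = \infty$.  If $s$ and~$s'$
are both finite, then $|x| \leq r\delta$, so $s = s'$ by~(c).
\end{proof}

\begin{thm}\label{t:lower}
Every real polyhedral group~$Q$ of rank $n \geq 2$ has a finite
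subposet~$C$ with a finite-dimensional module~$H$ such that
$\udim H \geq n-1$.
\end{thm}
\begin{proof}
Let $C \subseteq Q$ be the image of the map~$f$ in
Lemma~\ref{l:torus}.  For $c = f(\gamma,s) \preceq c' = f(\gamma',s')$,
let $a_j(c,c')$ be the integer nearest to
$\theta(\gamma'_j) - \theta(\gamma_j)$.  If $c \preceq c' \preceq c''$
then
$$
  a_j(c,c') + a_j(c',c'') = a_j(c,c''),
$$
because the two sides are integers that differ by less than
$3 \cdot \frac13$.

Set $A = \kk[z_1^{\pm1},\dots,z_r^{\pm1},\lambda]$.  Define a
functor~$\bL$ on~$\Sigma$ by taking $\bL_\infty = A^2$ and letting
$\bL_1,\dots,\bL_4$ be the submodules spanned by
$$
  (1,0), \qquad (0,1), \qquad (1,1), \qquad (1,\lambda).
$$
Define $\bM$ on~$C$ by $\bM_{f(\gamma,s)} = \bL_s$, with the map
$\bM_c \to \bM_{c'}$ being $\prod_j z_j^{a_j(c,c')}$ times the
inclusion.  This is a functor by Lemma~\ref{l:torus} and the displayed
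additivity.

Take $\Delta$ from Lemma~\ref{l:generic}.  The separable closure
of~$\kk$ is infinite, so there is a finite separable extension~$\KK$
of~$\kk$ and a $\kk$-algebra map $A \to \KK$ that does not
kill~$\Delta$.  Set $M = \bM \otimes_A \KK$.  For $j = 1,\dots,r+1$,
lift this map to $\KK[\eps]$ by adding $\eps$ to the value of the
$j$th variable.  Lemma~\ref{l:generic} yields upset-exact classes
$\xi_1,\dots,\xi_{r+1} \in \Ext^1(M,M)$.

Pullback preserves Yoneda products, so to prove
$\xi_1 \cdots \xi_{r+1} \neq 0$ it suffices to do so after pulling
back to $\Gamma^r \times \Sigma$.  There $M$ is the external tensor
product of $\bL \otimes_A \KK$ with $r$ modules over~$\Gamma$.  The
$j$th of these has $\KK$ in every degree.  Its structure maps all
equal~$1$, except for the one from the vertex~$0$ to the last edge,
which is the value of~$z_j$.  The class $f^*\xi_j$ comes from a
self-extension~$\zeta_j$ of the factor involving the $j$th variable,
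tensored with the other factors.

None of the $\zeta_j$ splits.  For $j \leq r$, a splitting would send
$1$ to $1 + \eps b_\gamma$ in degree~$\gamma$.  The structure maps
equal to~$1$ force all of the $b_\gamma$ to have a common value~$b$.
The remaining map then gives
$(z_j + \eps)(1 + \eps b) = z_j(1 + \eps b)$, which is false.  For
$j = r+1$, a splitting would have the form $1 + \eps g$ in
degree~$\infty$, for an endomorphism~$g$ of~$\KK^2$.  Compatibility
with the first three lines makes $g$ a scalar.  But then
$(1 + \eps g)(1,\lambda)$ is not a multiple of $(1,\lambda + \eps)$.

For finite-dimensional modules over finite-dimensional $\KK$-algebras,
the Yoneda algebra of an external tensor product is the graded tensor
product of the Yoneda algebras \cite[Chapter~XI]{CE56}.  Applied to
the incidence algebras of $\Gamma$ and~$\Sigma$, this gives
$$
  f^*(\xi_1 \cdots \xi_{r+1})
  = \pm\,\zeta_1 \otimes \cdots \otimes \zeta_{r+1} \neq 0.
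$$

Let $H$ be $M$ with its scalars restricted to~$\kk$.  Separability
makes $\KK$ a direct factor of $\KK \otimes_\kk \KK$, so $M$ is a
direct summand of $\KK \otimes_\kk H$.  Extension of scalars preserves
upset resolutions, and hence
$\udim H \geq \udim(\KK \otimes_\kk H) \geq r+1 = n-1$ by
Lemma~\ref{l:ghost}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Syzygy theorem with sharp length}\label{s:syzygy}

\subsection{Modules over arbitrary posets}

\begin{thm}\label{t:syzygy}
Fix a field~$\kk$ and an integer $n \geq 2$.
\begin{enumerate}
\item If a module over any poset has a finite encoding of order
dimension at most~$n$, then it has a finite upset resolution and a
finite downset resolution, each of length at most $n-1$ and
subordinate to the encoding.
\item Neither bound can be lowered, even if the resolutions are not
required to be finite or subordinate.
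\end{enumerate}
\end{thm}
\begin{proof}
Let $\pi: Q \to P$ and $H$ be the encoding.  Embed $P$ in a grid
$\{0,\dots,m\}^n$, and extend $H$ to the grid by Lemma~\ref{l:extend}.
Resolve the extension by Corollary~\ref{c:grid}, and pull the
resolution back to~$Q$.  Its upsets are preimages under~$\pi$, so it
is subordinate to~$\pi$.

For the second claim, apply Theorem~\ref{t:lower} to~$\RR^n$.  The
finite poset $C \subseteq \RR^n$ has order dimension at most~$n$, and
its identity map encodes~$H$.
\end{proof}

\begin{cor}\label{c:standard}
For $n \geq 2$, every finitely presented module over $\ZZ^n$
or~$\RR^n$ has finite upset and downset resolutions of length at most
$n-1$, and some such module has upset-dimension exactly $n-1$.  For
$n \geq 3$, the largest upset-dimension of a finitely encoded
$\ZZ^n$-module is $n-1$.
\end{cor}
\begin{proof}
Cutting each axis at the coordinates of the generators and relations
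encodes a finitely presented module by a product of $n$ finite chains.
The upper bounds thus follow from Theorem~\ref{t:syzygy} and
Corollary~\ref{c:lattice}.  Every finite subposet of~$\RR^n$ embeds
in~$\ZZ^n$, so the lower bounds follow from Theorem~\ref{t:lower} and
Lemma~\ref{l:extend}.
\end{proof}

\subsection{Discrete polyhedral groups}

\begin{lemma}\label{l:semigroup}
Every finite poset~$C$ is isomorphic to a subposet of a discrete
polyhedral group of rank~$1$.
\end{lemma}
\begin{proof}
List the elements as $c_1,\dots,c_m$, so that $c_i \prec c_j$ implies
$i < j$.  Put $b = m+1$, choose $N > m(b + \dots + b^m)$, and set
$a_i = iN + b^i$.  Any relation $\sum_i n_i a_i = 0$ with integers
$|n_i| \leq m$ is trivial.  Indeed, $\sum_i n_i b^i$ is divisible
by~$N$ and smaller than~$N$ in absolute value, so it vanishes; the
first nonzero $n_i$ would then be divisible by~$b$.

Let $Q_+ \subseteq \NN$ be generated by $mN$, $mN+1$, and the
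differences $a_j - a_i$ for $c_i \prec c_j$.  It makes $\ZZ$ into a
discrete polyhedral group, and $c_i \mapsto a_i$ preserves order.
Conversely, suppose that $a_j - a_i \in Q_+$.  This number is less
than~$mN$, and every generator is at least~$N$.  It is therefore a sum
of fewer than $m$ differences $a_{j'} - a_{i'}$ with
$c_{i'} \prec c_{j'}$.  By the first paragraph, the same identity
holds among the standard basis vectors of~$\ZZ^m$:
$$
  \ee_j - \ee_i = \sum (\ee_{j'} - \ee_{i'}).
$$
Apply the linear functional that is $1$ on~$\ee_l$ when
$c_l \succeq c_i$ and is $0$ on the other basis vectors.  The right
side has nonnegative value, so $c_j \succeq c_i$.
\end{proof}

\begin{thm}\label{t:semigroup}
For all $n \geq 1$ and $d \geq 1$, some discrete polyhedral group of
rank~$n$ has indicator-dimension at least~$d$.  In particular,
\cite[Conjecture~14.6]{Mil17} is false.
\end{thm}
\begin{proof}
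Theorem~\ref{t:lower} gives a finite poset~$C$ with a
finite-dimensional module of upset-dimension at least~$d$.  Embed $C$
in a group~$Q$ of rank~$1$ by Lemma~\ref{l:semigroup}, and hence in
$Q \times \ZZ^{n-1}$.  Extend the module by Lemma~\ref{l:extend}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric modules over real polyhedral groups}\label{s:geometric}

\subsection{Two real parameters}

In the plane, splitting the fibers of an encoding into their connected
components reduces its order dimension to at most~$2$.

\begin{prop}\label{p:plane}
Fix a morphism $\pi: \RR^2 \to P$ to a finite poset.  Suppose that the
set~$\cA$ of topological connected components of the fibers of~$\pi$
is finite.  Then $\cA$ has a partial order, of order dimension at
most~$2$, for which $\RR^2 \to \cA \to P$ are poset morphisms.
\end{prop}
\begin{proof}
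For $A,B \in \cA$, write $A \to B$ if $a \preceq b$ for some $a \in A$
and $b \in B$.  Then $\pi(A) \preceq \pi(B)$.  If equality holds, then
the segment from $a$ to~$b$ lies in one fiber, so $A = B$.  The
transitive closure of~$\to$ is therefore a partial order on~$\cA$, and
both maps preserve order.

Write $A \lhd B$ if $a_1 < b_1$ and $a_2 > b_2$ for all $a \in A$ and
$b \in B$.  This relation is transitive, and it rules out both
$A \to B$ and $B \to A$.  If $A$ and~$B$ are incomparable in~$\cA$,
then the connected set $A \times B$ lies in the union of the disjoint
open sets $\{a_1 < b_1,\ a_2 > b_2\}$ and $\{a_1 > b_1,\ a_2 < b_2\}$.
Thus exactly one of $A \lhd B$ and $B \lhd A$ holds, so $\lhd$ orients
the incomparability graph of~$\cA$.

This orientation is transitive.  Suppose that $A \lhd B \lhd C$, with
$B$ incomparable to both $A$ and~$C$.  If $A$ and~$C$ were comparable,
then a directed path of arrows would join them.  Every member of the
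path lies between $A$ and~$C$, so it is incomparable to~$B$.  Hence
two adjacent members $X$ and~$X'$ would satisfy $X \lhd B \lhd X'$,
which rules out the arrow between them.  So $A$ and~$C$ are
incomparable, and $A \lhd C$.

By the theorem of Dushnik and E.\,W.~Miller \cite{DM41}, a poset whose
incomparability graph has a transitive orientation has order dimension
at most~$2$.
\end{proof}

\begin{thm}\label{t:plane}
Suppose that an $\RR^2$-module has a finite encoding whose fibers have
finitely many connected components.  Then it has finite upset and
downset resolutions of length at most~$1$, with every upset and
downset a union of such components.  In particular, every
semialgebraic $\RR^2$-module has finite semialgebraic upset and
downset resolutions of length at most~$1$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{t:syzygy} to the encoding by~$\cA$ from
Proposition~\ref{p:plane}.  A semialgebraic set has finitely many
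connected components, and each is semialgebraic
\cite[Section~2.4]{BCR98}.
\end{proof}

\subsection{Piecewise linear modules}

Call nonconstant affine functions $\ell_1,\dots,\ell_m$ on~$\RR^n$
\emph{generic} if the ones that vanish at any given point have
independent linear parts.  This can be arranged by an arbitrarily
small change in the constant terms.  Their \emph{poset of regions} is
the subposet $\cT \subseteq 2^{[m]}$ consisting of the sets
$\{j \mid \ell_j(p) > 0\}$ for points~$p$ at which no $\ell_j$
vanishes.

\begin{prop}\label{p:regions}
For generic affine functions on~$\RR^n$, every finite-dimensional
$\cT$-module has a resolution of length at most~$n$ by finite direct
sums of principal upset modules.
\end{prop}
\begin{proof}
By the horseshoe lemma it suffices to resolve the simple module at
each $T \in \cT$.  Let $R$ be the polyhedron where $\ell_j \geq 0$ for
$j \in T$ and $\ell_j \leq 0$ for $j \notin T$.  For $j \notin T$, let
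$R_j = R \cap \{\ell_j = 0\}$.  Let $\mathcal N$ be the nerve of these
faces: it consists of the sets $I \subseteq [m] \minus T$, including
the empty set, such that $R \cap \bigcap_{j \in I} R_j$ is nonempty.
Near a point of that intersection, all sign patterns occur on the
functions that vanish at the point.  Hence $T \cup I \in \cT$ and
$|I| \leq n$ for all $I \in \mathcal N$.  The simplicial boundary
makes
$$
  P_i = \bigoplus_{I \in \mathcal N,\ |I| = i} \kk[\up(T \cup I)]
$$
into a complex of length at most~$n$.  In degree~$T$ it is a single
copy of~$\kk$, and it vanishes in degrees that do not contain~$T$.

In a degree $T' \supsetneq T$ it is the augmented chain complex of the
nerve of the faces $R_j$ for $j \in J = T' \minus T$.  A finite union
of closed convex polyhedra is homotopy equivalent to its nerve
\cite[Section~10]{Bjo95}, so it remains to show that
$\bigcup_{j \in J} R_j$ is contractible.  Pick a point~$p$ in the open
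region indexed by~$T'$.  For $x \in R$, the segment from $p$ to~$x$
first meets~$R$ at
$$
  \rho(x) = p + s(x)(x-p), \qquad\text{where}\quad
  s(x) = \max_{j \in J} \frac{\ell_j(p)}{\ell_j(p) - \ell_j(x)}.
$$
The map~$\rho$ is continuous, lands in $\bigcup_{j \in J} R_j$, and
fixes that union pointwise.  The union is thus a retract of the
nonempty convex set~$R$.
\end{proof}

\begin{thm}\label{t:PL}
Every PL module~$M$ over a real polyhedral group~$Q$ of rank~$n$ has
finite upset and downset resolutions of length at most~$n$, in which
each upset or downset is an intersection of finitely many open or
closed half-spaces.  If $n \geq 2$, then some PL module over~$Q$ has
upset-dimension at least $n-1$.
\end{thm}
\begin{proof}
Fix a PL encoding $\pi: Q \to P$.  Each upset $\pi^{-1}(\up p)$ is a
finite union of nonempty sets~$X$ defined by strict or weak affine
inequalities, so it is also the union of the sets $X + Q_+$.  By
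Fourier--Motzkin elimination, $X + Q_+$ is again defined by finitely
many such inequalities.  Each of them holds on a translate of~$Q_+$,
so its linear part is nonnegative on~$Q_+$.  Consequently there are
half-spaces $W_1,\dots,W_m$, each an upset, such that every
$\pi^{-1}(\up p)$ is a union of intersections of some of them.

Define $\sigma: Q \to 2^{[m]}$ by $\sigma(q) = \{j \mid q \in W_j\}$.
This is a poset morphism, and $\sigma(q) \subseteq \sigma(q')$ implies
$\pi(q) \preceq \pi(q')$.  Therefore $M$ is pulled back from a
finite-dimensional module~$H$ over the subposet
$\sigma(Q) \subseteq 2^{[m]}$.

Write $W_j$ as $\{\ell_j \geq 0\}$ or $\{\ell_j > 0\}$, and choose one
point in each nonempty fiber of~$\sigma$.  Increase the constant term
of~$\ell_j$ slightly if $W_j$ is closed, and decrease it slightly if
$W_j$ is open, so that the new functions are generic.  At each chosen
point~$q$, the new $\ell_j$ is positive if $j \in \sigma(q)$ and
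negative otherwise.  The poset~$\cT$ of regions of the new functions
thus contains $\sigma(Q)$.  Extend $H$ to~$\cT$ by
Lemma~\ref{l:extend}, resolve it by Proposition~\ref{p:regions}, and
pull back along~$\sigma$.  The preimage of~$\up T$ is
$\bigcap_{j \in T} W_j$.

The last claim follows from Theorem~\ref{t:lower} and
Lemma~\ref{l:extend}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite resolutions in four parameters}\label{s:four}

A \emph{rectangle} is a product of two finite nonempty intervals
in~$\ZZ$.  Under inclusion, rectangles form a subposet of~$\ZZ^4$ via
$$
  [a,b] \times [a',b'] \mapsto (-a,b,-a',b').
$$
The encodings in this section send a rectangle to the set of labels of
the marked points inside it.

\subsection{Monochromatic patterns in rectangles}

\begin{defn}\label{d:pattern}
A \emph{pattern} over a finite set~$\Lambda$ is a finite nonempty
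subset of~$\ZZ^2$, no two of whose points share a row or a column,
with each point labeled by an element of~$\Lambda$.  An
\emph{isomorphism} of patterns is a bijection that preserves the
labels, the left-to-right order, and the bottom-to-top order.
\end{defn}

\begin{lemma}\label{l:rectangle}
For each pattern~$Y$ over~$\Lambda$ and each $c \geq 1$, there is a
pattern~$X$ over~$\Lambda$ with the following property.  For every
coloring of~$X$ with $c$ colors, some rectangle~$W$ has
$W \cap X \cong Y$, with points of $W \cap X$ that have equal labels
having equal colors.
\end{lemma}
\begin{proof}
List $Y$ from left to right as $y_1,\dots,y_r$, and let
$\rho(s) \in [r]$ be the rank of~$y_s$ from the bottom.  Set
$$
  l = |\Lambda|, \qquad b = rc^l, \qquad w = bl, \qquad
  \alpha = \frac{1}{4wl^w}, \qquad \delta = (r+1)^{-w}.
$$
Choose $T$ so that $c(1-\delta)^{\alpha T} \leq 1/2$, and let $N$ be
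large.  Give each index $i \in [N]$ a label in~$\Lambda$ and digits
$d_1(i),\dots,d_T(i) \in \{0,\dots,r\}$, all independently and
uniformly at random.  Let $X$ consist of the points $(i,h(i))$, where
$h(i)$ is the rank of $(d_1(i),\dots,d_T(i),i)$ in lexicographic order.

For $t \in [T]$, a \emph{strip of level~$t$} is the set of all indices
with given first $t-1$ digits.  Cut each strip, from left to right,
into \emph{blocks} of $w$ consecutive members, ignoring any remainder.
For large~$N$ there are at least $N/w - (r+1)^T \geq N/(2w)$ blocks of
level~$t$.  Call a block \emph{full} if its labels consist of $b$
repetitions of a fixed listing of~$\Lambda$.  Given the digits, the
blocks of level~$t$ are full independently, each with
probability~$l^{-w}$.  The number of full ones has mean at least
$2\alpha N$ and variance at most~$N$.  By Chebyshev's inequality, the
event~$G_t$ that at least $\alpha N$ blocks of level~$t$ are full has
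probability tending to~$1$ as $N \to \infty$.

Now fix a coloring of~$[N]$ with $c$ colors.  In a full block, each of
the $b$ repetitions is colored in one of $c^l$ ways, so some $r$ of
them are colored alike.  Choose such repetitions by a fixed rule, and
from the $s$th of them select the index that has the label of~$y_s$.
Selected indices with equal labels then have equal colors.  Say that a
full block of level~$t$ \emph{succeeds} if $d_t$ equals $\rho(s)$ on
the $s$th selected index, for all~$s$, and equals~$0$ on the rest of
the block.

A successful block yields the desired rectangle.  Its horizontal side
runs from the first index of the block to the last.  Its vertical side
consists of the heights of those members of the strip that have
$d_t \geq 1$; these heights form an interval.  The points of~$X$ in
this rectangle are exactly the selected ones, and they are ordered
vertically by~$\rho$.

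The labels and the first $t-1$ digits determine $G_1,\dots,G_t$, the
selections at level~$t$, and all successes at earlier levels.
Conditioned on these data, the full blocks of level~$t$ succeed
independently, each with probability~$\delta$.  Hence the probability
that every $G_t$ holds but no block of any level succeeds is at most
$(1-\delta)^{\alpha NT}$.  The sum of these bounds over all $c^N$
colorings is at most~$2^{-N}$.  For large~$N$ there is therefore an
outcome in which every $G_t$ holds and every coloring has a successful
block.
\end{proof}

\subsection{Boolean lattices among the colors}

Fix $m \geq 1$, and let $\Lambda_j$ be the poset of nonempty subsets
of~$[m]$ that have size at most~$j$.  For a pattern~$X$
over~$\Lambda_1$, let $\mathcal R(X)$ be the set of rectangles
contained in the bounding rectangle of~$X$.  For
$R \in \mathcal R(X)$, let $\pi_X(R) \subseteq [m]$ be the union of
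the labels of the points in $R \cap X$.

\begin{defn}\label{d:good}
Fix a pattern~$X$ over~$\Lambda_1$ and a coloring~$\chi$
of~$\mathcal R(X)$.
\begin{enumerate}
\item A \emph{palette} is a choice of a color~$c_S$ for each
$S \in \Lambda_m$.
\item Given a palette, a rectangle $R \in \mathcal R(X)$ is
\emph{$S$-good} if $\pi_X(R) = S$, if $\chi(R) = c_S$, and if $R$
contains an $S'$-good rectangle for every nonempty $S' \subset S$ of
size $|S|-1$.
\item A \emph{frame} for a pattern~$Y$ is a family of rectangles
$R_y \in \mathcal R(X)$, for $y \in Y$, such that
\begin{itemize}
\item if $y$ is left of or below~$y'$, then all of $R_y$ is strictly
left of or below all of~$R_{y'}$, respectively; and
\item every point of~$X$ in the bounding rectangle of $\bigcup_y R_y$
lies in some~$R_y$.
\end{itemize}
The frame is \emph{good} if each $R_y$ is $S$-good for the label~$S$
of~$y$.
\end{enumerate}
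\end{defn}

\begin{lemma}\label{l:frame}
If a rectangle~$W$ meets~$Y$, then any frame for~$Y$ restricts to a
frame for $W \cap Y$.
\end{lemma}
\begin{proof}
Let $R$ be the bounding rectangle of the $R_y$ with $y \in W \cap Y$.
Any point of $R \cap X$ lies in $R_z$ for some $z \in Y$.  Since $R_z$
meets~$R$, the point~$z$ is not strictly left of, right of, above, or
below all points of $W \cap Y$.  Hence $z \in W$.
\end{proof}

\begin{prop}\label{p:good}
Fix $j \in [m]$, an integer $c \geq 1$, and a pattern~$Y$
over~$\Lambda_j$.  There is a pattern~$X$ over~$\Lambda_1$ such that
every coloring~$\chi$ of $\mathcal R(X)$ with $c$ colors admits a
palette for which $Y$ has a good frame.
\end{prop}
\begin{proof}
Use induction on~$j$.  For $j = 1$, take $X$ from
Lemma~\ref{l:rectangle}.  The singleton rectangles form a frame
for~$X$.  Color each $x \in X$ by $\chi(\{x\})$, and restrict the
frame to the rectangle provided by that lemma.

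For $j > 1$, apply Lemma~\ref{l:rectangle} to~$Y$ to get a
pattern~$Y'$ over~$\Lambda_j$.  Dilate~$Y'$, and replace each point
whose label~$S$ has size~$j$ by a small diagonal cluster of $j$
points, labeled by the subsets of~$S$ of size $j-1$.  Regard each
remaining point as a cluster by itself.  The result is a pattern~$Y''$
over~$\Lambda_{j-1}$.  The bounding rectangles of its clusters have
disjoint projections to each axis, ordered as the points of~$Y'$ are.
Let $X$ be the pattern provided for~$Y''$ by induction.

Given~$\chi$, choose a palette and a good frame for~$Y''$.  For
$y \in Y'$, let $R_y$ be the bounding rectangle of the rectangles
assigned to the cluster of~$y$.  The $R_y$ form a frame for~$Y'$.  If
the label~$S$ of~$y$ has size less than~$j$, then $R_y$ is already
$S$-good.  If $|S| = j$, then $R_y$ contains an $S'$-good rectangle
for each $S' \subset S$ of size $j-1$.  By Lemma~\ref{l:frame}, applied
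to the cluster, these rectangles account for all of $R_y \cap X$, so
$\pi_X(R_y) = S$.

Color each $y \in Y'$ by $\chi(R_y)$.  By the choice of~$Y'$, there is
a rectangle~$W$ with $W \cap Y' \cong Y$ on which the color depends
only on the label.  For each label~$S$ of size~$j$ that occurs in~$Y$,
redefine $c_S$ to be that color.  This does not affect goodness for
smaller sets.  By Lemma~\ref{l:frame}, the $R_y$ with
$y \in W \cap Y'$ form a frame for~$Y$, and it is good.
\end{proof}

\begin{cor}\label{c:ramsey}
There is a poset morphism $\pi: \RR^4 \to 2^{[m]}$ with the following
property.  For every coloring~$\chi$ of~$\ZZ^4$ with finitely many
colors, there are colors $c_S$ for $S \in \Lambda_m$ such that the sets
$$
  Q_S = \{q \in \ZZ^4 \mid \pi(q) = S \text{ and } \chi(q) = c_S\}
$$
are nonempty, and whenever $S' \subseteq S$ in~$\Lambda_m$, some
element of~$Q_{S'}$ precedes some element of~$Q_S$.
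\end{cor}
\begin{proof}
For each $c \geq 1$, let $X_c$ be the pattern from
Proposition~\ref{p:good} when $Y$ is one point labeled~$[m]$.
Translate these patterns so that their bounding rectangles are
disjoint.  Let $\pi(q)$ be the union of the labels of all points
$(u,v) \in \bigcup_c X_c$ with $(-u,u,-v,v) \preceq q$.  This is a
poset morphism, and it restricts to $\pi_{X_c}$ on
$\mathcal R(X_c) \subseteq \ZZ^4$.  If $\chi$ uses $c$ colors, then
$\mathcal R(X_c)$ has an $[m]$-good rectangle for some palette.  By
Definition~\ref{d:good} and descending induction, every $S$-good
rectangle contains an $S'$-good rectangle for each nonempty
$S' \subseteq S$.  Both claims follow.
\end{proof}

\subsection{Unbounded length}

\begin{thm}\label{t:unbounded}
Let $Q$ be $\ZZ^n$ or~$\RR^n$ with $n \geq 4$.  For every $d \geq 1$,
there is a finitely encoded $Q$-module all of whose finite upset
resolutions have length at least~$d$.  The same holds for downset
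resolutions.
\end{thm}
\begin{proof}
Theorem~\ref{t:lower} gives a finite poset~$C$ and a
finite-dimensional $C$-module of upset-dimension at least $d+1$.  Let
$m = |C|$.  Sending each element to its principal downset embeds $C$
in~$\Lambda_m$.  Extend the module to~$2^{[m]}$ by
Lemma~\ref{l:extend}, and let $H$ be the kernel of a surjection onto
the extension from a finite direct sum of principal upset modules.
Splicing resolutions shows that
$$
  \udim H|_{\Lambda_m} \geq \udim H|_C \geq d.
$$
Moreover, $H$ is an increasing family of subspaces~$H_S$ of a single
vector space~$V$.

Let $M$ be the pullback of~$H$ along the projection $Q \to \RR^4$ to
the first four coordinates, followed by the morphism~$\pi$ of
Corollary~\ref{c:ramsey}.  Restrict any finite upset resolution of~$M$
to~$\ZZ^4$, and call the result~$F$.  Index its nonzero summands
$\kk[U_\alpha]$, in all homological degrees, by a finite
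set~$\Omega$.  By Lemma~\ref{l:constant}, the differentials are given
by fixed scalar matrices, and the augmentation is given by fixed
vectors in~$V$.  In degree~$q$, the exact sequence $F_q \to M_q \to 0$
is obtained by restricting these linear maps to the span of the basis
vectors indexed by
$$
  \chi(q) = \{\alpha \in \Omega \mid q \in U_\alpha\},
$$
with the augmentation landing in $H_{\pi(q)} \subseteq V$.

The function~$\chi$ is a coloring of~$\ZZ^4$ with finitely many
colors, so Corollary~\ref{c:ramsey} provides subsets
$c_S \subseteq \Omega$ for $S \in \Lambda_m$.  Since $\chi$ preserves
order, $S' \subseteq S$ implies $c_{S'} \subseteq c_S$.  Hence each
$$
  U'_\alpha = \{S \in \Lambda_m \mid \alpha \in c_S\}
$$
is an upset of~$\Lambda_m$.  Replace every $U_\alpha$ by~$U'_\alpha$,
keeping the same matrices and vectors.  In degree~$S$ the result
coincides with $F_q \to M_q \to 0$ for any $q \in Q_S$, so it is well
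defined and exact.  Its maps commute with the structure maps, because
those are inclusions of subspaces.  It is therefore an upset
resolution of $H|_{\Lambda_m}$ no longer than~$F$.  Thus $F$ has
length at least~$d$.
\end{proof}

\begin{remark}\label{r:locally-PL}
The fibers of~$\pi$ in Corollary~\ref{c:ramsey} are unions of
half-open lattice cubes, so the $\RR^n$-modules in
Theorem~\ref{t:unbounded} are PL on every bounded box.  The finite
unions in the hypothesis of Theorem~\ref{t:PL} therefore cannot be
replaced by locally finite ones.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}\label{s:future}

\subsection{Semialgebraic modules}

Whether semialgebraic $\RR^n$-modules have finite resolutions of
length bounded in terms of~$n$ is not decided here for $n \geq 3$.  By
Theorem~\ref{t:unbounded}, a proof for $n \geq 4$ must use more than
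finiteness of the encoding.  For PL modules in rank $n \geq 3$, the
choice between $n-1$ and~$n$ in Theorem~\ref{t:PL} is also open, and
it might depend on the positive cone.

\subsection{Two and three parameters}

The construction in Section~\ref{s:four} needs four parameters to
describe a rectangle.  It remains open whether finite resolutions of
arbitrary finitely encoded modules over $\RR^2$ or~$\RR^3$ can be
chosen of bounded length.

\subsection{Indicator-dimension for saturated cones}

The counterexamples in Theorem~\ref{t:semigroup} leave open the exact
indicator-dimension of real polyhedral groups, and of discrete ones
with saturated cones.  For $\ZZ^n$ with $n \geq 2$ it is $n-1$ or~$n$,
by Corollary~\ref{c:standard} and Hilbert's syzygy theorem.  When
$n \geq 3$ only the downset side is undecided.
Corollary~\ref{c:lattice} does not dualize, because the dual of an
infinite direct sum of upset modules is a direct product.

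%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BOOS24}

\bibitem[Aok26]{Aok26}
T.~Aoki, \emph{Interval endomorphism algebras of posets: Reedy
structure, combinatorics, and homological theory}, arXiv:2609.15927.

\bibitem[BF12]{BF12}
M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting
objects}, Int. Math. Res. Not. (2012), no.~11, 2607--2645.

\bibitem[Bj\"o95]{Bjo95}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics,
Elsevier, 1995, 1819--1872.

\bibitem[BDHS25]{BDHS25}
B.~Blanchette, J.~Desrochers, E.\,J.~Hanson, and L.~Scoccola,
\emph{Stabilization of the spread-global dimension}, arXiv:2506.01828.

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem[BOOS24]{BOOS24}
M.\,B.~Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola, \emph{On the
bottleneck stability of rank decompositions of multi-parameter
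persistence modules}, Adv. Math. \textbf{451} (2024);
arXiv:2208.00300.

\bibitem[CE56]{CE56}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton
University Press, 1956.

\bibitem[CPST09]{CPST09}
X.~Chen, J.~Pach, M.~Szegedy, and G.~Tardos, \emph{Delaunay graphs of
point sets in the plane with respect to axis-parallel rectangles},
Random Structures Algorithms \textbf{34} (2009), 11--23.

\bibitem[Dam26]{Dam26}
G.~Dam\'asdi, \emph{Coloring questions on axis-parallel rectangles and
arithmetic progressions}, arXiv:2602.18235.

\bibitem[DM41]{DM41}
B.~Dushnik and E.\,W.~Miller, \emph{Partially ordered sets}, Amer. J.
Math. \textbf{63} (1941), 600--610.

\bibitem[EW85]{EW85}
P.\,H.~Edelman and J.\,W.~Walker, \emph{The homotopy type of
hyperplane posets}, Proc. Amer. Math. Soc. \textbf{94} (1985),
221--225.

\bibitem[GM23]{GM23}
N.~Geist and E.~Miller, \emph{Global dimension of real-exponent
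polynomial rings}, Algebra Number Theory \textbf{17} (2023),
1779--1788.

\bibitem[Gri26]{Gri26}
F.~Grimpen, \emph{Relative homological algebra of filter modules},
arXiv:2610.42080.

\bibitem[Kel65]{Kel65}
G.\,M.~Kelly, \emph{Chain maps inducing zero homology maps}, Proc.
Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem[Mil17]{Mil17}
E.~Miller, \emph{Data structures for real multiparameter persistence
modules}, arXiv:1709.08155.

\bibitem[Mil20a]{Mil20a}
E.~Miller, \emph{Homological algebra of modules over posets},
arXiv:2008.00063.

\bibitem[Mil20b]{Mil20b}
E.~Miller, \emph{Essential graded algebra over polynomial rings with
real exponents}, arXiv:2008.03819.

\bibitem[NR79]{NR79}
J.~Ne\v set\v ril and V.~R\"odl, \emph{A short proof of the existence
of highly chromatic hypergraphs without short cycles}, J. Combin.
Theory Ser.~B \textbf{27} (1979), 225--227.

\bibitem[Opp09]{Opp09}
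S.~Oppermann, \emph{Lower bounds for Auslander's representation
dimension}, Duke Math. J. \textbf{148} (2009), 211--249.

\bibitem[Rou06]{Rou06}
R.~Rouquier, \emph{Representation dimension of exterior algebras},
Invent. Math. \textbf{165} (2006), 357--367.

\end{thebibliography}

\end{document}
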